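\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\sdepth{\operatorname{sdepth}}
\def\cost{\operatorname{cost}}
\def\lcm{\operatorname{lcm}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\calA{{\mathcal A}}
\def\calB{{\mathcal B}}
\def\calE{{\mathcal E}}
\def\calO{{\mathcal O}}
\def\frakm{{\mathfrak m}}
\def\ceil#1{\left\lceil #1 \right\rceil}
\def\floor#1{\left\lfloor #1 \right\rfloor}

\title[Stanley depth of sums and intersections]{Stanley depth of products of complete intersections and of sums and intersections of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

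\begin{abstract}
Let $I\subset K[x_1,\dots,x_n]$ be given by an expression in principal monomial ideals that uses $s$ sums and any number of intersections. We prove that $\sdepth(I)\ge n-\ceil{s/2}$. Equality holds for every product of monomial complete intersections in disjoint sets of variables. This extends Shen's formula, strengthens Okazaki's bound, and solves a problem of Ishaq and Qureshi. We also prove that every polymatroidal ideal of degree $k$ has Stanley depth at least $n/(2k)$, which is optimal up to a factor of $2$.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $K$ is a field, $S=K[x_1,\dots,x_n]$, $\frakm=(x_1,\dots,x_n)$ and $\NN=\{0,1,2,\dots\}$. A \emph{Stanley space} of dimension $|Z|$ is a subspace $uK[Z]$ of $S$, where $u$ is a monomial and $Z$ is a set of variables. A \emph{Stanley decomposition} of a nonzero monomial ideal $I$ presents it as a finite direct sum of Stanley spaces. The \emph{Stanley depth} $\sdepth(I)$ is the largest $d$ for which some decomposition uses only spaces of dimension at least $d$.

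This invariant comes from a conjecture of Stanley \cite{St}, later disproved in \cite{DGKM}. Herzog, Vladoiu and Zheng \cite{HVZ} reduced its computation to a problem on interval partitions, but exact values remain scarce. Bir\'o, Howard, Keller, Trotter and Young \cite{BHKTY} proved that $\sdepth(\frakm)=\ceil{n/2}$. Building on this, Shen \cite[Theorem 2.4]{Sh} showed that a monomial complete intersection with $m$ minimal generators has Stanley depth $n-\floor{m/2}$. The same number is a lower bound for every monomial ideal with $m$ generators, by Keller and Young \cite{KY} in the squarefree case and by Okazaki \cite{Ok} in general.

Less was known about intersections. If $I_i$ has $m_i$ generators, the work of A.~Popescu \cite{Po} and Cimpoea\c{s} \cite[Corollary 2.4]{Ci3} gives
\begin{equation}\label{old}
\sdepth(I_1\cap\dots\cap I_r)\ge n-\sum_i\floor{m_i/2}.
\end{equation}
When the $I_i$ are primes whose generating sets partition the variables, Ishaq and Qureshi \cite[Theorem 2.6]{IQ} proved the upper bound $(n+r)/2$. The two bounds determine the Stanley depth only when at most one $m_i$ is even. They raised the problem of finding the exact value, and conjectured that it is $n/2+1$ when $r=2$ and $n$ is even \cite[Remark 2.11]{IQ}.

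Our main result, Theorem \ref{main}, says that
\[
\sdepth(I)\ge n-\ceil{s/2}
\]
whenever $I$ is given by an expression in principal monomial ideals with $s$ sums and any number of intersections, nested in any way. The expression $(u_1)+\dots+(u_m)$ has $s=m-1$ and returns Okazaki's bound. In general $s$ can be exponentially smaller than the number of generators.

In Section 2 we treat intersections, and show that a product of complete intersections in disjoint variables has Stanley depth exactly $n-\ceil{\frac12\sum_i(m_i-1)}$. For one factor this is Shen's formula. For primes it solves the problem of Ishaq and Qureshi for all $r$. Section 3 constructs the partitions needed for nested expressions, and Section 4 proves the main theorem. Section 5 extends the lower bound in a second direction, from degree one to polymatroidal ideals of any degree.

\section{Stanley depth of products of complete intersections}
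The loss in \eqref{old} comes from rounding once for each factor. To avoid it, we introduce a measure of interval partitions that takes half-integer values.

A \emph{family on} a finite set $X$ is a subset $F\subset 2^X$, and $\overline F$ is its complement in $2^X$. The \emph{codimension} of an interval $[c,d]=\{w: c\subset w\subset d\}$ is $|X\setminus d|$. For families $F$ and $G$ on disjoint sets $X$ and $Y$, define families on $X\cup Y$ by
\[
FG=F\wedge G=\{v\cup w: v\in F,\ w\in G\},\qquad F\vee G=2^{X\cup Y}\setminus \overline F\,\overline G.
\]
We write $z$ for the family $\{\{z\}\}$ on $\{z\}$.

\begin{df}
Let $p\in\NN$. A family has \emph{cost at most $p$} if it is a disjoint union, possibly empty, of intervals of codimension at most $p$. It has \emph{cost at most $p+\frac12$} if it can be written as $D_0\sqcup D_1\sqcup W$, where
\begin{enumerate}
\item $D_0$ and $D_1$ have cost at most $p+1$;
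\item $W$, $D_0\sqcup W$ and $D_1\sqcup W$ have cost at most $p$.
\end{enumerate}
\end{df}

The condition for $p$ implies the one for $p+\frac12$, by taking $D_0=D_1=\emptyset$, and that in turn implies the one for $p+1$. We write $\cost(F)$ for the least admissible value in $\frac12\NN$.

\begin{lem}\label{calc}
For disjoint families on the same set, we have $\cost(F\sqcup F')\le\max\{\cost(F),\cost(F')\}$. For families on disjoint sets, we have $\cost(FF')\le\cost(F)+\cost(F')$.
\end{lem}

\begin{proof}
For the first claim, take unions of corresponding parts. The second holds for integer costs because codimensions add in a product of intervals. If exactly one cost is not an integer, multiply the three parts of that family by the other family.

Suppose finally that $F=D_0\sqcup D_1\sqcup W$ and $F'=D_0'\sqcup D_1'\sqcup W'$ exhibit the costs $p+\frac12$ and $p'+\frac12$. Each of the nine products of parts lies in exactly one of
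\[
(D_0\sqcup W)D_0',\quad (D_1\sqcup W)D_1',\quad D_0(D_1'\sqcup W'),\quad D_1(D_0'\sqcup W'),\quad WW'.
\]
So these five families partition $FF'$, and each has cost at most $p+p'+1$.
\end{proof}

We will use this lemma without comment. If $F$ is a family on $X$ and $z\notin X$, we consider three families on $X\cup\{z\}$:
\[
F^0=F,\qquad F^1=\{w\cup\{z\}:w\in F\},\qquad F^*=F^0\sqcup F^1.
\]
Here $F^1$ and $F^*$ have cost at most $\cost(F)$, and $F^0$ has cost at most $\cost(F)+1$.

\begin{df}
Let $p\in\NN$. A family $F$ is \emph{$p$-split} if $F=U\sqcup V$, where $U$, $V$ and $\overline F\sqcup U$ have cost at most $p$, and $\overline F\sqcup V$ has cost at most $p+1$.
\end{df}

A $p$-split family has cost at most $p$. The family $z$ is $0$-split, with $V=\emptyset$.

\begin{lem}\label{odd}
Let $F_1,\dots,F_r$ be families on disjoint sets, with $r=2q+1$. If each $F_i$ is $p_i$-split, then $F=F_1\vee\dots\vee F_r$ is $(q+\sum_ip_i)$-split.
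\end{lem}

\begin{proof}
Let $F_i=U_i\sqcup V_i\subset2^{X_i}$ be the given splitting. Attach to each $w\subset X_i$ a map from $\{0,1\}$ to itself: the constant $0$ if $w\in U_i$, the constant $1$ if $w\in V_i$, and the transposition if $w\notin F_i$. Let $M_i(a,b)$ consist of the sets whose map sends $a$ to $b$. Then
\[
M_i(0,0)=U_i,\quad M_i(1,1)=V_i,\quad M_i(1,0)=\overline{F_i}\sqcup U_i,\quad M_i(0,1)=\overline{F_i}\sqcup V_i.
\]

To $w\subset\bigcup_iX_i$ attach the composite of the maps of $w\cap X_1,\dots,w\cap X_r$, applied in this order. It is constant if $w\in F$. Otherwise it is the transposition, because $r$ is odd. Let $U$ and $V$ consist of the sets for which it is the constant $0$ and the constant $1$, respectively. The four formulas above then hold for $F$, $U$, $V$ and
\[
M(a,b)=\bigsqcup_{a=a_0,a_1,\dots,a_r=b}M_1(a_0,a_1)\cdots M_r(a_{r-1},a_r).
\]
The cost of a term is at most $\sum_ip_i$ plus the number of steps from $0$ to $1$ in its sequence. There are at most $\floor{(r+b-a)/2}$ such steps. This number is $q+1$ for $(a,b)=(0,1)$, and is $q$ in the other three cases.
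\end{proof}

\begin{lem}\label{leaf}
If $G$ is $p$-split and $z$ is a new element, then $\cost(G\vee z)\le p+\frac12$.
\end{lem}

\begin{proof}
Write $G=U\sqcup V$ and $Q=\overline G$. Then $G\vee z=G^*\sqcup Q^1$ is the disjoint union of
\[
D_0=V^0\sqcup(Q\sqcup V)^1,\qquad D_1=U^0,\qquad W=U^1.
\]
The first two have cost at most $p+1$. The families $W$, $D_0\sqcup W=V^*\sqcup(Q\sqcup U)^1$ and $D_1\sqcup W=U^*$ have cost at most $p$.
\end{proof}

The next lemma converts intervals into Stanley spaces. It is a form of the bound of Cimpoea\c{s} for quotient rings \cite[Proposition 1.2]{Ci2}. We use it to pull decompositions back from a universal example, in the spirit of \cite{IKM}.

\begin{lem}\label{transfer}
Let $u,v_1,\dots,v_t$ be monomials in $S$. The monomials divisible by $u$ and by none of the $v_i$ span a finite direct sum of Stanley spaces of dimension at least $n-t$.
\end{lem}

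\begin{proof}
Call a subset of $\NN^n$ a box of codimension $e$ if it is a product of $e$ singletons and $n-e$ rays $\{c,c+1,\dots\}$. These are the exponent sets of the Stanley spaces of dimension $n-e$. A nonempty intersection of boxes is a box, and its codimension is at most the sum of theirs. The multiples of $u$ form a box of codimension $0$. The non-multiples of $x^a$ form the disjoint union of the boxes
\[
\{w: w_j\ge a_j\text{ for }j<i,\ w_i=c\},\qquad 1\le i\le n,\quad 0\le c<a_i,
\]
each of codimension $1$. Now intersect these decompositions for $u,v_1,\dots,v_t$.
\end{proof}

\begin{thm}\label{product}
Let $I_1,\dots,I_r\subset S$ be nonzero monomial ideals with $m_1,\dots,m_r$ minimal generators, and put $s=\sum_i(m_i-1)$. Then
\[
\sdepth(I_1\cap\dots\cap I_r)\ge n-\ceil{s/2}.
\]
If the $I_i$ are complete intersections in pairwise disjoint sets of variables, then
\[
\sdepth(I_1\cdots I_r)=n-\ceil{s/2}.
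\]
\end{thm}

\begin{proof}
Index the generators of $I_i$ as $u_z$, $z\in X_i$, where the sets $X_i$ are disjoint. The family $F_i=\bigvee_{z\in X_i}z$ of nonempty subsets of $X_i$ has cost at most $(m_i-1)/2$. This follows from Lemma \ref{odd} if $m_i$ is odd, and from Lemmas \ref{odd} and \ref{leaf} if $m_i$ is even. Hence $F=F_1\cdots F_r$ has cost at most $s/2$, and so it has a partition into intervals of codimension at most $\ceil{s/2}$.

For a monomial $v$ put $\varphi(v)=\{z:u_z\text{ divides }v\}$. Then $v\in\bigcap_iI_i$ if and only if $\varphi(v)\in F$. Moreover $\varphi(v)\in[c,d]$ if and only if $v$ is divisible by $\lcm(u_z:z\in c)$ and by no $u_z$ with $z\notin d$. Lemma \ref{transfer} gives the lower bound.

In the second situation the product equals the intersection. For the upper bound we adapt the count in \cite[Theorem 2.6]{IQ}. The product has $N=m_1\cdots m_r$ minimal generators, obtained by choosing one generator from each factor. In any Stanley decomposition, each minimal generator $v$ lies in a space of the form $vK[Z_v]$.

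Call $v$ and $v'$ neighbors if their choices differ in just one factor, where $v$ uses $u$ and $v'$ uses $u'$. The monomial $vu'=v'u$ cannot lie in both spaces. So $u'$ involves a variable outside $Z_v$, or $u$ involves a variable outside $Z_{v'}$. For fixed $v$, the monomials $u'$ coming from its $s$ neighbors are pairwise coprime. There are $Ns/2$ pairs of neighbors, so $\sum_v(n-|Z_v|)\ge Ns/2$. Thus some $Z_v$ has at most $n-\ceil{s/2}$ elements.
\end{proof}

\begin{ex}
The edge ideal of a complete $r$-partite $r$-uniform hypergraph on $n$ vertices is a product of $r$ primes with $s=n-r$. Its Stanley depth is therefore $\floor{(n+r)/2}$, whatever the sizes of the parts. For $(x_1,x_2)(x_3,x_4)\cdots(x_{2r-1},x_{2r})$ in $2r$ variables this is $\floor{3r/2}$, while \eqref{old} gives only $r$.
\end{ex}

\section{Alternating intervals}
One family will resist the reductions of the next section. It is the family $H_b$ of subsets of $\{1,\dots,2b+2\}$ containing both an odd and an even number, where $b\ge1$. Here we show that it can play the role of a single element in Lemmas \ref{odd} and \ref{leaf}.

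Put $L=2b+1$, and divide $\Omega=2^{\{1,\dots,L\}}$ into four families:
\begin{itemize}
\item $\calE$, the sets with no odd element, including the empty set;
\item $\calO$, the nonempty sets with no even element;
\item $\calA$, the sets containing both parities whose largest element is even;
\item $\calB$, the sets containing both parities whose largest element is odd.
\end{itemize}

\begin{lem}\label{runs}
The families $\calA$, $\calO\sqcup\calA$, $\calO\sqcup\calB$, $\Omega\setminus\calA$ and $\Omega\setminus\calB$ have cost at most $b$. Moreover $\cost(\calB)\le b-1$ and $\cost(\calE)\le b+1$.
\end{lem}

\begin{proof}
List the elements of a set in increasing order, and call a maximal block of terms of equal parity a \emph{run}. For $r\ge1$ and $\epsilon\in\{0,1\}$, let $C(r,\epsilon)$ consist of the sets with $r$ runs whose largest element is congruent to $\epsilon$ modulo $2$. Put $T(r,\epsilon)=\bigsqcup_{i\ge r}C(i,\epsilon)$.

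Let $c=\{c_1<\dots<c_r\}$ alternate in parity. Denote by $\langle c\rangle$ the interval of sets that contain $c$ and avoid the following elements $j$, with congruences modulo $2$:
\begin{itemize}
\item $j<c_1$ with $j\equiv c_1$;
\item $c_i<j<c_{i+1}$ with $j\equiv c_{i+1}$, for some $i$;
\item $j>c_r$ with $j\not\equiv c_r$.
\end{itemize}
A set lies in $\langle c\rangle$ exactly when it has $r$ or $r+1$ runs and its last $r$ runs begin at $c_1,\dots,c_r$. Hence the intervals with $|c|=r$ and $c_r\equiv\epsilon$ partition $C(r,\epsilon)\sqcup C(r+1,\epsilon)$.

Set $e_i=1$ if $c_i$ is even and $e_i=0$ otherwise. The codimension of $\langle c\rangle$ is
\[
\floor{\frac{c_1-1}2}+\sum_{i<r}\frac{c_{i+1}-c_i-1}2+\ceil{\frac{L-c_r}2}=\frac{L-r-e_1+e_r}2.
\]
This equals $b$ if $r=1$, or if $r=2$ and $c_2$ is even. In every other case it is at most $b-1$. Using the lengths $r,r+2,r+4,\dots$, we see that every $T(r,\epsilon)$ has cost at most $b$, and that $\calB=T(2,1)$ has cost at most $b-1$. This also covers $\calA=T(2,0)$ and $\calO\sqcup\calB=T(1,1)$.

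The family $\calE$ is an interval of codimension $b+1$. We have $\Omega\setminus\calA=\calE\sqcup T(1,1)$, and $\calE$ merges with the part $\langle\{L\}\rangle$ of $T(1,1)$ to form an interval of codimension $b$. The family $\Omega\setminus\calB$ is the disjoint union of $T(1,0)$ and the interval of all sets of odd numbers, which has codimension $b$. Finally,
\[
\calO\sqcup\calA=\bigl(C(1,1)\sqcup C(2,0)\bigr)\sqcup T(3,0).
\]
The reflection $j\mapsto L+1-j$ preserves parity and carries $C(1,1)\sqcup C(2,1)$ onto the family in parentheses. So that family has cost at most $b$ as well.
\end{proof}

In the next two proofs the superscripts $0$, $1$, $*$ refer to $z=2b+2$. Thus
\[
H_b=(\calA\sqcup\calB)^*\sqcup\calO^1,\qquad \overline{H_b}=\calE^*\sqcup\calO^0.
\]

\begin{prop}\label{Hsplit}
The family $H_b$ is $b$-split.
\end{prop}

\begin{proof}
Take $U=\calA^*\sqcup(\calO\sqcup\calB)^1$ and $V=\calB^0$. Then
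\[
\overline{H_b}\sqcup U=(\Omega\setminus\calB)^*\sqcup\calB^1,\qquad
\overline{H_b}\sqcup V=\calE^*\sqcup(\calO\sqcup\calB)^0.
\]
The four required bounds follow from Lemma \ref{runs}.
\end{proof}

\begin{prop}\label{Heven}
If $G$ is a $p$-split family on a set disjoint from $\{1,\dots,2b+2\}$, then $\cost(G\vee H_b)\le p+b+\frac12$.
\end{prop}

\begin{proof}
Write $G=U\sqcup V$ and $Q=\overline G$. Put
\[
A=U\Omega\sqcup Q\calA,\qquad B=V\Omega\sqcup Q\calB,\qquad R=Q\calO,\qquad A'=A\setminus U\calE,
\]
so that $G\vee H_b=(A\sqcup B)^*\sqcup R^1$. Regrouping gives
\begin{align*}
A&=U(\Omega\setminus\calA)\sqcup(Q\sqcup U)\calA,\\
B&=V(\Omega\setminus\calB)\sqcup(Q\sqcup V)\calB,\\
A'&=U(\calO\sqcup\calB)\sqcup(Q\sqcup U)\calA,\\
A'\sqcup R&=U\calB\sqcup(Q\sqcup U)(\calO\sqcup\calA),\\
B\sqcup R&=V\calE\sqcup V\calA\sqcup(Q\sqcup V)(\calO\sqcup\calB).
\end{align*}
By Lemma \ref{runs}, the first four families have cost at most $p+b$. The fifth family and $U\calE$ have cost at most $p+b+1$. Now partition $G\vee H_b$ into
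\[
D_0=B^0\sqcup(B\sqcup R)^1,\qquad D_1=A^0\sqcup(U\calE)^1,\qquad W=(A')^1.
\]
Both $D_0$ and $D_1$ have cost at most $p+b+1$. The families $W$, $D_0\sqcup W=B^*\sqcup(A'\sqcup R)^1$ and $D_1\sqcup W=A^*$ have cost at most $p+b$.
\end{proof}

\section{Sums and intersections of monomial ideals}
A \emph{formula} on $X$ is a rooted binary tree whose leaves are the elements of $X$, each occurring once, and whose other nodes are labeled $\vee$ or $\wedge$. It defines a family on $X$, which we denote by the same letter. Let $s(F)$ be the number of $\vee$-nodes of $F$.

\begin{prop}\label{formula}
Every formula $F$ satisfies $\cost(F)\le s(F)/2$.
\end{prop}

\begin{proof}
We use induction on the number of leaves. A single leaf has cost $0$.

\medskip\noindent\emph{Step 1: complements.}
Let $G$ be a proper subformula of $F$. We claim that $\cost(\overline G)\le s(G)+1$, and argue by induction on $G$. This is clear for a leaf. Otherwise let $G_1,G_2$ be the branches of $G$, and put $s_i=s(G_i)$. If $G=G_1\vee G_2$, then $\overline G=\overline{G_1}\,\overline{G_2}$ has cost at most $s_1+s_2+2=s(G)+1$. If $G=G_1\wedge G_2$ and $Y$ is the leaf set of $G_2$, then $\overline G=\overline{G_1}\,2^Y\sqcup G_1\overline{G_2}$. Hence
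\[
\cost(\overline G)\le\max\{s_1+1,\ s_1/2+s_2+1\}\le s(G)+1.
\]

If $s_1,s_2\ge1$, this maximum is at most $s(G)+\frac12$. The saving of $\frac12$ persists when we pass up through a $\vee$-node. Thus
\begin{equation}\label{saving}
\cost(\overline G)\le s(G)+\tfrac12
\end{equation}
whenever $G$ has a topmost $\wedge$-node with a $\vee$-node in each branch.

\medskip\noindent\emph{Step 2: removing a factor.}
Suppose that $F$ has a subformula $G\wedge G'$, with the branches in either order, such that
\begin{equation}\label{light}
\cost(\overline G)\le\frac{s(G)+s(G')+1}2.
\end{equation}
Separating the sets according to whether $G$ is satisfied, we get $F=GF_1\sqcup\overline GF_0$, where $F_0$ and $F_1$ are families on the leaves outside $G$.

The family $F_1$ is defined by the formula in which $G\wedge G'$ is replaced by $G'$. It has $s(F)-s(G)$ nodes labeled $\vee$, so $\cost(GF_1)\le s(F)/2$ by induction.

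If no $\vee$-node lies above $G\wedge G'$, then $F_0$ is empty. Otherwise take the nearest such node, and replace its subformula by the branch that does not contain $G\wedge G'$. The result has at most $s(F)-s(G)-s(G')-1$ nodes labeled $\vee$, and $F_0$ is its product with a full Boolean lattice. By induction and \eqref{light}, $\cost(\overline GF_0)\le s(F)/2$. So the proposition holds for $F$.

\medskip\noindent\emph{Step 3: merging two leaves.}
Suppose that $F$ has a subformula $x\wedge y$ with $x,y$ leaves. Replace it by a new leaf $z$ to get a formula $F'$ with $s(F')=s(F)$. Then $F$ is the preimage of $F'$ under the map that deletes $x$ and $y$ from a set, and inserts $z$ if both were present.

Consider an interval $[c,d]$. If $z\in d$, its preimage is an interval of the same codimension. If $z\notin d$, its preimage is the disjoint union of two such intervals, one avoiding $x$, and one containing $x$ and avoiding $y$. So taking preimages does not increase cost, and again the proposition holds for $F$.

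\medskip\noindent\emph{Step 4: the remaining formulas.}
Assume that neither reduction applies, and let $G\wedge G'$ be any subformula with root $\wedge$. If $s(G)<s(G')$, Step 1 gives \eqref{light}. By symmetry we conclude that $s(G)=s(G')$. This common value is positive, since otherwise Step 3 would apply. If $G$ contained another $\wedge$-node, then \eqref{saving} would hold and would give \eqref{light}. The same is true of $G'$. Hence $G\wedge G'$ is a copy of $H_b$ with $b=s(G)$, and no $\wedge$-node lies below another.

It follows that $F=F_1\vee\dots\vee F_r$, where each $F_i$ is a leaf or a copy of some $H_b$. Write $s(F_i)=2p_i$. Then $F_i$ is $p_i$-split, by Proposition \ref{Hsplit} when it is not a leaf, and
\[
s(F)/2=\sum_ip_i+(r-1)/2.
\]
If $r$ is odd, Lemma \ref{odd} finishes the proof. If $r$ is even, apply Lemma \ref{odd} to $F_1\vee\dots\vee F_{r-1}$, and then adjoin $F_r$ using Lemma \ref{leaf} or Proposition \ref{Heven}.
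\end{proof}

\begin{thm}\label{main}
Let $I\subset S$ be given by an expression built from principal monomial ideals by the binary operations $+$ and $\cap$. If the sign $+$ occurs $s$ times, then
\[
\sdepth(I)\ge n-\ceil{s/2}.
\]
The monomials in the expression are arbitrary and may be repeated.
\end{thm}

\begin{proof}
Index the occurrences of principal ideals as $(u_z)$, $z\in X$. Replacing $(u_z)$, $+$, $\cap$ by $z$, $\vee$, $\wedge$ gives a formula $F$ with $s(F)=s$. A monomial lies in a sum of monomial ideals exactly when it lies in one of the summands. So a monomial $v$ lies in $I$ if and only if $\{z:u_z\text{ divides }v\}\in F$. By Proposition \ref{formula}, $F$ has a partition into intervals of codimension at most $\ceil{s/2}$. Apply Lemma \ref{transfer} to each interval, as in Theorem \ref{product}.
\end{proof}

By Theorem \ref{product}, no better bound in terms of $n$ and $s$ holds when $s<n$. The theorem also gives exact values for ideals that are not products.

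\begin{ex}
Partition the variables into nonempty sets $X,Y,Z$ of sizes $a,b,c$, and let
\[
I=(X,Z)\cap(Y,Z)=(Z)+\bigl((X)\cap(Y)\bigr).
\]
The second expression has $s=n-2$, so $\sdepth(I)\ge\floor{n/2}+1$. We claim that equality holds whenever
\[
(c+2)^3+3(c+2)(a-b)^2\le3n^2.
\]
Otherwise $\sdepth(I)\ge d=\frac n2+1+\gamma$, where $\gamma\in\{\frac12,1\}$ is chosen to make $d$ an integer. The Hilbert series of $I$ is $(1-t)^{-n}-(1-t)^{-a}-(1-t)^{-b}+1$, and its product with $(1-t)^d$ must then have nonnegative coefficients. Put $e=\frac c2+\gamma$. Six times the coefficient of $t^3$ equals
\[
-\tfrac32\gamma n^2+2e^3+\tfrac32e(a-b)^2-2\gamma^3-c.
\]
This is negative, since $\gamma\ge\frac12$ and $e\le\frac{c+2}2$. For instance, $a=b=5$ and $c=6$ give $\sdepth(I)=9$, while \eqref{old} gives only $6$.
\end{ex}

\begin{rem}
Two natural strengthenings of Theorem \ref{main} are false.

First, arbitrary products cannot be allowed along with intersections. The ideal $I=(x_1x_2,x_3x_4)(x_1x_3,x_2x_4)$ in four variables is written with two sums. But $I:x_1x_2x_3x_4=\frakm$, and taking the colon by a monomial does not lower the Stanley depth \cite[Proposition 2.7]{Ci3}. Hence $\sdepth(I)\le2<4-1$.

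Second, a subexpression must be counted each time it occurs. Let $P_1,P_2,P_3$ be generated by disjoint sets of five variables, with $n=15$, and let $I=\sum_{i<j}P_i\cap P_j$. Counting each $P_i$ once would give $14$ sums and the bound $8$. However, $I$ has $75$ generators of degree $2$ and contains only $\binom{17}3-3\binom73=575<8\cdot75$ monomials of degree $3$. So $\sdepth(I)\le7$.
\end{rem}

\section{Polymatroidal ideals}
A monomial ideal $J\subset K[y_1,\dots,y_m]$ generated in degree $k\ge1$ is \emph{polymatroidal} if the exponent vectors of its generators are the bases of a discrete polymatroid \cite{HH}. Examples are the basis ideals of matroids and arbitrary products of monomial primes. For $k=1$ one gets the ideals generated by variables. Pournaki, Seyed Fakhari and Yassemi \cite{PSY} proved that $\sdepth(J)\ge m-\ell(J)+1$, where $\ell(J)$ is the analytic spread. That bound is $1$ when $\ell(J)=m$. We give one that is linear in $m$ for each $k$.

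\begin{thm}\label{poly}
If $J\subset K[y_1,\dots,y_m]$ is polymatroidal of degree $k$, then $\sdepth(J)\ge\ceil{\frac m{2k}}$. More generally, let $u_1,\dots,u_m\ne1$ be monomials in $S$, and let $I$ be generated by the monomials $\lcm(u_1^{w_1},\dots,u_m^{w_m})$ with $y^w\in J$. Then
\[
\sdepth(I)\ge n-m+\ceil{\frac m{2k}}.
\]
\end{thm}

For $J=(y_1,\dots,y_m)$ this is once more the bound $n-\floor{m/2}$. The proof sorts monomials by the solution of a monotone variational inequality, in the sense of \cite{HS}. It was suggested by the uniqueness of optimal strategies in tournament games \cite{FR,LLL}. Placing the variables on a circle goes back to \cite{BHKTY,KSSY}.

Let $B\subset\RR^m$ be the convex hull of the exponent vectors of the generators of $J$. For $w\in\NN^m$ put $B_w=\{\mu\in B:\mu\le w\}$. We need the following standard facts; see \cite{HH} and \cite[Sections 3.1 and 3.2]{Fu}.
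\begin{enumerate}
\item[(P1)] The set $B_w$ is nonempty if and only if $y^w\in J$. In that case it is the base polytope of an integral polymatroid.
\item[(P2)] A point $\mu$ of such a polytope $B'$ minimizes the linear form $\langle h,\cdot\rangle$ on $B'$ if and only if $h_j\ge h_i$ whenever $\mu+\varepsilon(\mathbf e_j-\mathbf e_i)\in B'$ for some $\varepsilon>0$.
\item[(P3)] For a minimizer $\mu$ and any real $\lambda$, the sum $\sum_{h_j<\lambda}\mu_j$ is the rank of $\{j:h_j<\lambda\}$. In particular it is an integer.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{poly}]
Put $\tau=\frac{m+1}{2m}$, and define $h(\mu)\in\RR^m$ for $\mu\in B$ by
\[
h(\mu)_j=\mu_1+\dots+\mu_{j-1}+\tau\mu_j-\frac{jk}m.
\]
For $y^w\in J$, call $\mu\in B_w$ an \emph{equilibrium of $w$} if it minimizes $\langle h(\mu),\cdot\rangle$ on $B_w$.

An equilibrium exists. Indeed, the map sending $\mu$ to the point of $B_w$ nearest to $\mu-h(\mu)$ has a fixed point by Brouwer's theorem, and its fixed points are the equilibria. If $\mu$ and $\mu'$ are two equilibria, then $\delta=\mu-\mu'$ has coordinate sum $0$, and
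\[
0\ge\langle h(\mu)-h(\mu'),\delta\rangle=\sum_{i<j}\delta_i\delta_j+\tau\sum_j\delta_j^2=\bigl(\tau-\tfrac12\bigr)\sum_j\delta_j^2.
\]
So the equilibrium is unique. Only finitely many points occur as equilibria, because $B_w$ depends only on the numbers $\min\{w_j,k\}$.

Fix a point $\mu$ that occurs, and write $h=h(\mu)$. Let $N$ be the set of $j$ for which there are $i$ and $\varepsilon>0$ with $h_j<h_i$ and $\mu+\varepsilon(\mathbf e_j-\mathbf e_i)\in B$. By (P2), $\mu$ is the equilibrium of $w$ exactly when $w\ge\mu$ and $w_j=\mu_j$ for all $j\in N$. The corresponding monomials $y^w$ span a Stanley space of dimension $m-|N|$. As $\mu$ varies, these spaces form a Stanley decomposition of $J$.

It remains to bound $m-|N|$. Let $\lambda=\max\{h_i:\mu_i>0\}$ and $X=\{i:\mu_i>0,\ h_i=\lambda\}$. By (P3), $\sum_{i\in X}\mu_i=k-\sum_{h_j<\lambda}\mu_j$ is a positive integer. No $j$ with $h_j\ge\lambda$ lies in $N$, since the index $i$ in the definition of $N$ has $\mu_i>0$.

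Read indices modulo $m$. Because $\sum_j\mu_j=k$, we have for $1\le t<m$
\[
h_{i+t}-h_i=(1-\tau)\mu_i+\sum_{0<l<t}\mu_{i+l}+\tau\mu_{i+t}-\frac{tk}m.
\]
For $i\in X$ put $t_i=\floor{\mu_i(m-1)/(2k)}<m$. If $1\le t\le t_i$, the formula gives $h_{i+t}\ge\lambda+\tau\mu_{i+t}$. By the choice of $\lambda$, this forces $\mu_{i+t}=0$ and $h_{i+t}\ge\lambda$. Thus the arc $\{i,i+1,\dots,i+t_i\}$ avoids $N$ and meets $X$ only in $i$. These arcs are therefore pairwise disjoint, and
\[
m-|N|\ge\sum_{i\in X}(t_i+1)>\frac{m-1}{2k}\sum_{i\in X}\mu_i\ge\frac{m-1}{2k}.
\]
Hence $2k(m-|N|)\ge m$, which proves the first assertion.

For the second, attach to each monomial $v\in S$ the vector $w$ with $w_j=\max\{e:u_j^e\text{ divides }v\}$. Then $v\in I$ if and only if $y^w\in J$. Moreover $y^w\in y^cK[Z]$ if and only if $v$ is divisible by $\lcm(u_1^{c_1},\dots,u_m^{c_m})$ and by no $u_j^{c_j+1}$ with $y_j\notin Z$. Now apply Lemma \ref{transfer} to each space in the decomposition of $J$.
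\end{proof}

Cimpoea\c{s} \cite{Ci1} showed that $(y_1,\dots,y_m)^k$ has Stanley depth at most $\ceil{\frac m{k+1}}$. So Theorem \ref{poly} is sharp for $k=1$, and for every $k$ it is within a factor of $2$ of the best bound in terms of $m$ and $k$. We have not closed this gap for general polymatroids, and we end by asking whether it can be closed.

\begin{ques}
Does every polymatroidal ideal of degree $k$ in $m$ variables have Stanley depth at least $\ceil{\frac m{k+1}}$?
\end{ques}

\end{document}
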